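\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathpazo}
\usepackage[vmargin=2.7cm,hmargin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\calN}{\mathcal N}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{The shape of the zero-free region of the Stern polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stern polynomials are given by $S_0=0$, $S_1=1$, $S_{2n}=\lm S_n$ and $S_{2n+1}=S_n+S_{n+1}$. Altizio showed that none of them vanishes in the disk $|z-2|\le1$. We find the exact limiting shape of their zero set at $z=1$ and at $z=\infty$. After rescaling, the zeros converge at both points to the same set: the closure of the set of $\mu\in\C$ for which $v+1$, $v+\mu$ and $1/v$ generate a non-discrete group. Sharp constants follow, and the closure of the zero set has nonempty interior. We also show that every zero $z\ne0$ satisfies $\Re z<1$ and $\Re(1/z)<1$, and that the largest zero-free domain extending Altizio's disk is simply connected.
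\end{abstract}

\tableofcontents

\section{Introduction}

Klav\v{z}ar, Milutinovi\'c and Petr \cite{KMP} attached to Stern's diatomic sequence the polynomials defined by $S_0=0$, $S_1=1$ and
\[
S_{2n}(\lm)=\lm S_n(\lm),\qquad S_{2n+1}(\lm)=S_n(\lm)+S_{n+1}(\lm).
\]
We study the set
\[
\calS\coloneqq\{z\in\C: S_n(z)=0\text{ for some odd }n\},
\]
which consists of all their nonzero roots.

Gawron \cite{Gawron} found the rational points of $\calS$, and his argument shows that $\calS$ misses the disk $|z|\le\frac14$ (see \cite{Altizio}). Dilcher, Kidwai and Tomkins \cite{DKT} conjectured that $\calS\subseteq\{\Re z<1\}$ and verified this for special families of indices. Altizio \cite{Altizio} applied the Parabola Theorem to a continued fraction of Reznick and Schinzel \cite{Schinzel} and proved that $\calS$ misses the disk $|z-2|\le1$. From this he deduced that $S_p$ is irreducible for prime $p$, as Ulas and Ulas \cite{Ulas} had conjectured. He also showed that the imaginary parts of the zeros are unbounded.

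We first enlarge Altizio's disk, on both sides of the unit circle.

\begin{thm}\label{thm:explicit}
No point of $\calS$ lies in the half-plane $\Re z\ge1$ or in the disk $|z-\frac12|\le\frac12$.
\end{thm}

The first half is the conjecture of \cite{DKT}. The zeros of $S_{2^k-1}=1+\lm+\dots+\lm^{k-1}$ accumulate on the whole unit circle. So the zero set is pinched at $1$ between two zero-free regions, and the outer one also reaches $\infty$. Our main result says exactly how far the zero-free set extends near these two points.

For $\mu\in\C$, consider the group of M\"obius transformations
\[
\Gamma_\mu\coloneqq\langle v\mapsto v+1,\ v\mapsto v+\mu,\ v\mapsto1/v\rangle,
\]
and let $\calN$ be the closure of $\{\mu:\Gamma_\mu\text{ is not discrete}\}$. The set $\calN$ has period $1$. We will see that it contains the strip $|\Im\mu|\le\sqrt3/2$ and the points $\pm2i$, and that it lies in the strip $|\Im\mu|\le2$. To magnify $\calS$ at $1$ and at $\infty$, put
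\[
z_1(\omega)\coloneqq\exp\frac{2\pi i}{\omega},\qquad z_\infty(\omega)\coloneqq-\frac14\csc^2\frac{\pi}{4\omega+2}.
\]
For $\star\in\{1,\infty\}$ and a positive integer $N$, define
\[
\calS^\star_N\coloneqq\{\mu\in\C:|\mu|<N,\ z_\star(N-\mu)\in\calS\}.
\]

\begin{thm}[Main Theorem]\label{thm:main}
Let $\star\in\{1,\infty\}$.
\begin{enumerate}
\item[(a)] A compact set disjoint from $\calN$ is disjoint from $\calS_N^\star$ for all large $N$.
\item[(b)] A compact subset of $\C\setminus\R$ on which $\Gamma_\mu$ is non-discrete lies in the closure of $\calS_N^\star$ for all large $N$.
\end{enumerate}
In particular, $\calS_N^1$ and $\calS_N^\infty$ both converge to $\calN$ in the local Hausdorff topology.
\end{thm}

By (b), $\overline\calS$ has interior points arbitrarily close to $\infty$, and arbitrarily close to $1$ on both sides of the unit circle. Retaining only the height of $\calN$ gives three sharp constants.

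\begin{corr}\label{cor:sharp}
As $z$ ranges over $\calS$,
\[
\limsup_{z\to1}\frac{|z|-1}{|z-1|^2}=\frac1\pi,\qquad
\liminf_{z\to1}\frac{|z|-1}{|z-1|^2}=-\frac1\pi,\qquad
\limsup_{z\to\infty}\Re\sqrt z=\frac4\pi .
\]
\end{corr}

Our last result is global. It says that the outer zero-free domain encloses no islands of zeros.

\begin{thm}\label{thm:sc}
The component $\Omega$ of $\C\setminus\overline\calS$ containing $\{\Re z>1\}$ is simply connected.
\end{thm}

Like \cite{Altizio}, we work with value sets for continued fractions. Near $1$ and near $\infty$, the relevant partial quotients approach numbers $n+j\mu$, and this brings in $\Gamma_\mu$. A similar effect occurs in Ito's work \cite{Ito} on tangential limits of slices of Kleinian groups. For a link between Kleinian groups and a different deformation of continued fractions, the $q$-rationals, see Elzenaar \cite{Elzenaar}. Theorem \ref{thm:sc} is in the spirit of the connectedness theorem of Odlyzko and Poonen \cite{OP} for polynomials with coefficients $0$ and $1$.

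\section{Preliminaries on Stern Polynomials}

\paragraph{Notation.} As in \cite{Altizio}, $(\lm)_k\coloneqq1+\lm+\dots+\lm^{k-1}$, and $B_r[w]$ is the closed disk with center $w$ and radius $r$. We use the M\"obius maps
\[
J(v)\coloneqq\frac1v,\qquad T_q(v)\coloneqq v+q,\qquad f(v)\coloneqq\frac{1+v}{z}\quad(z\ne0).
\]
A \emph{word} in given maps is a finite composition of them, possibly empty, with no inverses.

Induction gives $S_n(2)=n$ and the identities
\begin{align}
S_{2^km\pm1}&=(\lm)_kS_m+S_{m\pm1}&&(m\ge1),\label{eq:run}\\
S_{n+1}S_m-S_nS_{m-1}&=\lm^k&&(n+m=2^k,\ n\ge0,\ m\ge1).\label{eq:det}
\end{align}

\begin{lemma}\label{lem:orbit}
Let $z\ne0$. Then $z\in\calS$ if and only if some word in $f$ and $J$ sends $0$ to $-1$. In that case, for either choice of $F\in\{f,Jf\}$, some word in the maps $JF^k$ ($k\ge1$) sends $0$ to $\infty$.
\end{lemma}

\begin{proof}
The pair $(S_n(z),S_{n+1}(z))$ arises from $(0,1)$ by invertible linear maps, so $x_n\coloneqq S_{n+1}(z)/S_n(z)\in\hat\C$ is well defined. We have $x_0=\infty$, $x_{2n}=f(x_n)$ and $Jx_{2n+1}=f(Jx_n)$. Hence the images of $0$ under words in $f$ and $J$ are the points $x_n^{\pm1}$. Finally, $S_{2n+1}(z)=0$ exactly when $x_n=-1$.

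Let $O$ be the set of images of $0$ under words in the $JF^k$. Since $F(\infty)\in\{0,\infty\}$, the set $O\cup JO$ is invariant under $F$ and $J$, and so under $f$. If $z\in\calS$, it follows that $-1\in O$. Now $JF(-1)=\infty$ if $F=f$, and $JF^2(-1)=\infty$ if $F=Jf$.
\end{proof}

\section{Continued Fractions and the Groups $\Gamma_\mu$}

\subsection{Normal Forms}

The maps $T_1$ and $J$ generate $H\coloneqq\mathrm{PGL}_2(\Z)$, in which $\infty$ has stabilizer $H_\infty=\{v\mapsto\pm v+n\}$. Treating $\mu$ as an indeterminate, put
\[
P\coloneqq\{v\mapsto\pm v+n+j\mu:n,j\in\Z\},\qquad G\coloneqq H*_{H_\infty}P.
\]
Each element of $G$ has a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\Z[\mu]$ of determinant $\pm1$, unique up to sign. Specializing $\mu$ maps $G$ onto $\Gamma_\mu$.

Call an element \emph{reduced} if it has the form $h_0p_1h_1\cdots p_mh_m$ with $m\ge0$, $h_i\in H\setminus H_\infty$ and $p_i\in P\setminus H_\infty$. Its entry $c$ is then a nonzero polynomial of degree $m$. Every element of $G\setminus P$ is a reduced element multiplied on both sides by elements of $P$, and these factors do not affect $|c|$.

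The partial quotients we need form the set
\[
Q\coloneqq\{1,2,3,\dots\}\cup Q^+,\qquad Q^+\coloneqq\{n+j\mu:n\in\Z,\ j\ge1\}.
\]
Write $\phi_q\coloneqq JT_q$, so that $\phi_q(v)=1/(q+v)$. Let $\Sigma\subseteq G$ be the set of words in $J$ and the $T_q$ with $q\in Q$.

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item[(i)] $\Gamma_\mu$ is non-discrete if and only if some reduced element has $0<|c(\mu)|<1$.
\item[(ii)] If $\mu\notin\calN$, then only the elements of $P$ fix $\infty$, and $G\to\Gamma_\mu$ is an isomorphism.
\item[(iii)] If $g$ is reduced and $q,q'\in Q^+$, then $T_qgT_{q'}\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Shimizu's lemma \cite{Maskit}, each element of a discrete group containing $T_1$ has $c=0$ or $|c|\ge1$. Conversely, suppose nontrivial elements of $\Gamma_\mu$ tend to the identity. Infinitely many of them move the same one of $0,1,\infty$, and after conjugating in $H$ we may assume it is $\infty$. Their entries $c$ are nonzero and tend to $0$.

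(ii) If a reduced element has $c(\mu)=0$, then $0<|c|<1$ on a punctured neighborhood of $\mu$, so $\mu\in\calN$. Also $P$ acts faithfully, since $\R\subseteq\calN$.

(iii) Let $h\in H\setminus H_\infty$. The rational number $h(\infty)$ has regular continued fraction expansions of both parities. Choosing the parity to match $\det h$, we get
\[
h=T_n\phi_{a_1}\cdots\phi_{a_r}JT_{n'}
\]
with integers $n,n'$ and $a_i\ge1$. Each $p_i$ lies in $H_\infty T_{j\mu}H_\infty$ for some $j\ge1$. Absorb these factors from $H_\infty$ into the $h_i$, expand each $h_i$ as above, and merge adjacent translations.
\end{proof}

By (i), non-discreteness is an open condition, so the non-real parameters of non-discrete groups are dense in $\calN$. The element $JT_{\mu-n}J$ has $|c|=|\mu-n|$, so $\calN$ contains the strip $|\Im\mu|\le\sqrt3/2$. If $\mu=2i\cos\theta$ with $\theta/\pi$ irrational, then $T_\mu J$ is elliptic of infinite order. Hence $\pm2i\in\calN$.

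\subsection{Expansion for Non-Discrete Groups}

A dot denotes differentiation in $\mu$, and a prime differentiation in $v$.

\begin{prop}\label{prop:expand}
Suppose $\mu_0\notin\R$ and $\Gamma_{\mu_0}$ is not discrete. There is a finite union $L=\bigcup L_i$ of compact subsets of $\C$ with the following properties at $\mu=\mu_0$.
\begin{enumerate}
\item[(i)] For each $i$, some $\sigma_i\in\Sigma$ maps $L_i$ into the interior of $L$ and has $|\sigma_i'|>2$ on $L_i$.
\item[(ii)] For every $A>0$, some $\sigma\in\Sigma$ has $\sigma(0)$ in the interior of $L$ and $|\dot\sigma(0)|>A$.
\end{enumerate}
If $\Im\mu_0>0$, we may take $L\subseteq\{\Im v<-1\}$.
\end{prop}

\begin{proof}
By complex conjugation, assume $\Im\mu_0>0$. Write a reduced element as $g(v)=\xi+\kappa/(v-p)$, so that $|\kappa|=|c|^{-2}$. For $b\in\{\pm1,\pm\mu\}$, the element $gT_bg^{-1}$ is again reduced, and its parameters $(\xi,p,\kappa)$ are
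\begin{equation}\label{eq:shimizu}
(\xi+\kappa/b,\ \ \xi-\kappa/b,\ \ -\kappa^2/b^2).
\end{equation}
Lemma \ref{lem:normal}(i) gives a reduced $g_0$ with $1<|\kappa_0|<\infty$ at $\mu_0$. Put $g_{n+1}=g_nT_1g_n^{-1}$. Then $\kappa_n=-\kappa_0^{2^n}$ for $n\ge1$, and at $\mu_0$
\[
|\xi_n|+|p_n|=O(|\kappa_n|^{1/2}),\qquad|\dot\xi_n|=O(2^n|\kappa_n|^{1/2}).
\]
We may assume $\dot\kappa_0(\mu_0)\ne0$. Otherwise, replace $g_0$ by $g_nT_\mu g_n^{-1}$ with $n$ large, for which $\dot\kappa/\kappa=-2/\mu_0$.

Every complex number is within $\Delta\coloneqq1+|\mu_0|$ of the lattice $\Z+\Z\mu_0$. Fix a large $n$ and set
\[
\ell=|\kappa_n|/\Delta,\qquad w=4\Delta i\kappa_n/|\kappa_n|,\qquad L=\{|v|\le\ell,\ \Im v\le-\ell/6\}.
\]
Finitely many of the sets $L_q=\{v\in L:|v+q-p_n-w|\le\Delta\}$, with $q$ in the lattice, are nonempty, and they cover $L$. For these we have $\Im q\ge\ell/6-O(\sqrt\ell)>0$, so $q\in Q^+$ and $\sigma_q\coloneqq T_\mu g_nT_q\in\Sigma$. On $L_q$, write $v+q-p_n=w(1+\eps)$ with $|\eps|\le\frac14$. Then
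\[
\sigma_q(v)=\frac{-i\ell}{4(1+\eps)}+O(\sqrt\ell),\qquad|\sigma_q'(v)|\ge\frac{\ell}{25\Delta}.
\]
The main term has modulus at most $\ell/3$ and imaginary part at most $-\ell/5$. This proves (i).

Now keep $L$ fixed and let $m\to\infty$. Choose $b\in\{\pm1,\pm\mu\}$ with $\Im(\kappa_m/b)\le-\gamma|\kappa_m|$, where $\gamma>0$ depends only on $\mu_0$. Then choose a lattice point $q$ that puts $q+\xi_m+\kappa_m/b$ in the interior of $L$. For large $m$ we have $q\in Q^+$ and $|\dot q|=O(|\kappa_m|)$. The element $\sigma=T_q(g_mT_bg_m^{-1})T_\mu J$ lies in $\Sigma$, and \eqref{eq:shimizu} gives
\[
\sigma(0)=q+\xi_m+\frac{\kappa_m}b,\qquad\dot\sigma(0)=2^m\,\frac{\dot\kappa_0}{\kappa_0}\,\frac{\kappa_m}b+O(|\kappa_m|).
\]
This proves (ii).
\end{proof}

\subsection{Contraction for Discrete Groups}

Let $X_\mu$ be the set of values $\Phi(0)$, where $\Phi$ is a word in the $\phi_q$, $q\in Q$. These are the finite continued fractions with partial quotients in $Q$. Put $\iota(v)=-1/v$.

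\begin{lemma}\label{lem:high}
If $|\Im\mu|>2$, then $\mu\notin\calN$, and $\overline{X_\mu}$ is disjoint from $\iota\overline{X_\mu}$.
\end{lemma}

\begin{proof}
By conjugation, assume $h\coloneqq\Im\mu-1>1$. The set $W=B_1[1]\cup B_{1/(2h)}[-i/(2h)]$ contains $0$ and lies in $\{\Re v>-\frac12,\ \Im v\ge-1\}$. So $\phi_q$ maps $W$ into the first disk when $q$ is a positive integer, and into the second when $q\in Q^+$. Hence $X_\mu\subseteq W$. Moreover
\[
\iota W=\{\Re v\le-\tfrac12\}\cup\{\Im v\le-h\}\cup\{\infty\}
\]
misses $W$.

Since $Q$ is closed under addition, each $\sigma(0)$ with $\sigma\in\Sigma$ is $\infty$, or lies in $X_\mu$, or lies in $q+X_\mu$ for some $q\in Q$. None of these points has imaginary part below $-1$. By Proposition \ref{prop:expand}(ii), $\Gamma_\mu$ is discrete. This holds throughout the open set $|\Im\mu|>2$.
\end{proof}

To reach every $\mu\notin\calN$, we use the following results; see \cite{MT} for background.

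\begin{enumerate}
\item[(K1)] (Earle, Kra and Krushkal' \cite{EKK}.) A holomorphic motion over a disk, of a set with at least three points, that is equivariant for a family of representations of a M\"obius group extends to an equivariant holomorphic motion of $\hat\C$. The extended maps are quasiconformal.
\item[(K2)] (Ahlfors \cite{Ahlfors}, Sullivan \cite{Sull81}.) Let $\Gamma$ be a finitely generated non-elementary Kleinian group with regular set $\mathcal R$. Then $\mathcal R/\Gamma$ is a finite, possibly empty, union of hyperbolic orbifolds of finite type. If all of them are spheres with three marked points, then every quasiconformal deformation of $\Gamma$ is induced by a M\"obius conjugation.
\item[(K3)] (McCullough \cite{McC}.) Let $M$ be an irreducible aspherical $3$-manifold with finitely generated fundamental group, and let $Y\subseteq\partial M$ be a compact surface. There is a compact submanifold $M_0$, with $M_0\cap\partial M=Y$, whose inclusion is a homotopy equivalence.
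\item[(K4)] (Tukia \cite{Tukia}.) An isomorphism of non-elementary geometrically finite groups that preserves parabolics in both directions is induced by a homeomorphism of the limit sets.
\end{enumerate}

The next proof adapts Sullivan's stability argument \cite{Sull85} and the Euler characteristic count of \cite{Abikoff,KS}.

\begin{lemma}\label{lem:gf}
If $\mu_0\notin\calN$, then $\Gamma\coloneqq\Gamma_{\mu_0}$ is geometrically finite. An element of $\Gamma$ is parabolic if and only if it has a nontrivial power in a subgroup isomorphic to $\Z^2$.
\end{lemma}

\begin{proof}
Take a disk about $\mu_0$ that misses $\calN$. By Lemma \ref{lem:normal}(ii), the points $g(\infty)$, $g\in G/P$, stay distinct as $\mu$ moves in this disk. They form an equivariant holomorphic motion, so by (K1) the nearby representations of $G$ are quasiconformal deformations of $\Gamma$. These are not M\"obius conjugations, because a M\"obius map commuting with $T_1$ also commutes with $T_{\mu_0}$.

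By (K2), some component of $\mathcal R/\Gamma$ is not a sphere with three marked points. Such a hyperbolic orbifold has Euler characteristic at most $-\frac16$, with equality only for the sphere with cone orders $(2,2,2,3)$. On the other hand,
\[
\chi(G)=\chi(H)+\chi(P)-\chi(H_\infty)=-\tfrac1{12}+0-0.
\]

Let $\Gamma'\le\Gamma$ be torsion-free of finite index $\nu$, and let $M=(\mathbb H^3\cup\mathcal R)/\Gamma'$. Obtain $Y$ from $\partial M$ by removing small neighborhoods of the punctures, so that $\chi(Y)\le-\nu/6$. Take $M_0$ from (K3) and let $Y'$ be the closure of $\partial M_0\setminus Y$. Then
\[
\chi(Y)+\chi(Y')=2\chi(M_0)=-\nu/6.
\]
No component of $Y'$ is a sphere, since $M_0$ is aspherical and not contractible. None is a disk, since the curves of $\partial Y$ represent parabolic elements. So $\chi(Y')\le0$, and both inequalities are equalities. Therefore $\mathcal R/\Gamma$ is the compact orbifold $(2,2,2,3)$, $Y=\partial M$, and $Y'$ is a union of tori.

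These tori are incompressible, since $M_0$ is not a solid torus. Each therefore cuts off a rank-two cusp, and $M$ is compact apart from these cusps. So $\Gamma'$ and $\Gamma$ are geometrically finite, with no cusps of rank one \cite{Marden}. Finally, in any Kleinian group the nontrivial elements of a subgroup $\Z^2$ are parabolic.
\end{proof}

\begin{prop}\label{prop:contract}
Let $\mu\notin\calN$. There are a compact neighborhood $V\subseteq\C$ of $\overline{X_\mu}$ and an integer $r\ge1$ such that every word in the $\phi_q$ ($q\in Q$) is finite on $V$, and every such word of length $r$ maps $V$ into its interior.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:normal}(ii), \ref{lem:high} and \ref{lem:gf}, we may apply (K4) to the isomorphism $\Gamma_{3i}\cong G\cong\Gamma_\mu$. The resulting homeomorphism fixes $\infty$, the fixed point of $T_1$. It therefore carries $X_{3i}$ to $X\coloneqq X_\mu$, and it commutes with $\iota\in H$. Hence $\overline X\cap\iota\overline X=\emptyset$.

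Since $0\in X$, it follows that $X$ is bounded and that $|1+xx'|$ is bounded below for $x,x'\in X$. Choose $\rho,\eta>0$ so that $|1+vx|\ge\eta$ for all $x\in X$ and all $v$ in $V\coloneqq\{v:\operatorname{dist}(v,X)\le\rho\}$.

Let $\Phi$ be a nonempty word, with matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $b/d=\Phi(0)$ and $a/c=\Phi(\infty)$ lie in $X$. So does $c/d=\iota\Phi^{-1}\iota(0)$, because $\iota\phi_q^{-1}\iota=\phi_q$. Thus all entries are $O(|d|)$, and on $V$
\[
|\Phi'(v)|=|d|^{-2}|1+vc/d|^{-2}\le(\eta|d|)^{-2}.
\]
As $\Gamma_\mu\cong G$ is discrete, the words with $|d|\le2/\eta$ represent only finitely many elements of $G$.

Each element of $G$ is represented only by words of bounded length. Indeed, the degree of the polynomial $d$ is the number of letters from $Q^+$. Its leading coefficient is a positive multiple of the continuant of each maximal run of integer letters, and such a continuant is at least the length of the run.

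So for large $r$, all words of length $r$ satisfy $|\Phi'|\le\frac14$ on $V$. They map $\overline X$ into itself, and hence map $V$ to within $\rho/4$ of $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section $\omega=N-\mu$ and $z=z_\star(\omega)$. We take $F=f$ if $\star=1$, and $F=Jf$ if $\star=\infty$. Induction on $k\ge1$ gives
\begin{equation}\label{eq:block}
JF^k(v)=\frac{1+\eps(v)q_k}{q_k+v},
\end{equation}
read as $\eps(v)$ when $q_k=\infty$, with the following data.
\begin{itemize}
\item If $\star=1$, then $\eps(v)=z-1$ and $q_k=(z)_k$.
\item If $\star=\infty$, then $\eps(v)=(1+v)/z$, $q_1=\infty$ and $q_{k+1}=1+z/q_k$. With $\vartheta=\pi/(4\omega+2)$, this recursion is solved by
\[
q_k=\frac12+\frac{\tan\chi_k}{2\tan\vartheta},\qquad\chi_k=(k-1)\vartheta+\frac{k\pi}2.
\]
\end{itemize}
In both cases $\eps(v)\to0$ locally uniformly in $v$ as $\omega\to\infty$.

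\begin{lemma}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item[(i)] For each $\sigma\in\Sigma$ there are words $\sigma^N$ in $f$ and $J$ whose matrices, suitably scaled, are holomorphic in $\mu$ and converge locally uniformly to the matrix of $\sigma$ as $N\to\infty$.
\item[(ii)] Consider a sequence of triples $(N,\mu,k)$ with $N\ge0$ and $\omega\to\infty$, along which $q_k$ has a finite limit $q$. If $\mu\to\mu_0\notin\R$, then $q$ lies in $Q$ evaluated at $\mu_0$. If $|\Im\mu|\to\infty$, then $q$ is a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is enough to treat $T_q$ with $q=n+j\mu\in Q$. If $\star=1$, take $k=n+jN$; then $q_k=(e^{2\pi iq/\omega}-1)/(e^{2\pi i/\omega}-1)$. If $\star=\infty$, take $k=2n+j(2N+1)$; then $\tan\chi_k=\tan((2q-1)\vartheta)$. Either way $q_k\to q$, and $F^k\to T_q$ by \eqref{eq:block}.

(ii) If $\star=1$, then $z^k=1+(z-1)q_k\to1$. So $k/\omega-j\to0$ for suitable integers $j$, and
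\[
q_k=k-j\omega+o(1).
\]
If $\star=\infty$, then $\tan\chi_k\to0$, so $\chi_k-l\pi\to0$ for suitable integers $l$. With $j=2l-k$ we have $\chi_k-l\pi=\vartheta(k-1-j(2\omega+1))$, whence
\[
q_k=\tfrac12(k-j)-j\omega+o(1).
\]
In both cases $q_k=n+j\mu+o(1)$ with $n\in\Z$, and $n\ge1$ if $j=0$. Also $j\Im\mu$ is bounded. If $|\Im\mu|\to\infty$, this forces $j=0$ eventually. If $\mu\to\mu_0\notin\R$, then $j$ and $n$ are bounded and $\Re\omega\to+\infty$, so $k>0$ forces $j\ge0$ eventually.
\end{proof}

\begin{prop}\label{prop:free}
Consider a sequence of pairs $(N,\mu)$ with $N\ge0$ and $\omega\to\infty$, such that either $\mu\to\mu_0\notin\calN$ or $|\Im\mu|\to\infty$. Then eventually $z_\star(\omega)\notin\calS$.
\end{prop}

\begin{proof}
In the second case put $\mu_0=3i$. Take $V$ and $r$ from Proposition \ref{prop:contract} at $\mu_0$. We claim that eventually every word of length at most $r$ in the $JF^k$ is finite on $V$, and every word of length $r$ maps $V$ into $V$.

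Suppose not. Pass to a subsequence along which the offending words have the same length, the offending points converge to some $v\in V$, and the number $q_k$ in each position converges in $\hat\C$. By Lemma \ref{lem:approx}(ii), these limits lie in $Q\cup\{\infty\}$. Write $\phi_\infty$ for the constant map $0$.

The successive images of $v$ under the limiting maps $\phi_q$ have the form $\Phi(v)$ or $\Phi(0)$, so they are finite. By \eqref{eq:block}, the successive images of the offending points converge to them. If the length is $r$, the last limit is interior to $V$, as it lies in $X_{\mu_0}$ when some $q=\infty$. This contradiction proves the claim.

Since $0\in V$, no word in the $JF^k$ sends $0$ to $\infty$. Lemma \ref{lem:orbit} finishes the proof.
\end{proof}

For part (b) we use that a covering by expanding maps survives perturbation. The same principle underlies the robust bifurcations in \cite{Dujardin}.

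\begin{proof}[Proof (Theorem \ref{thm:main})]
Part (a) follows from Proposition \ref{prop:free} and compactness.

For (b), fix $\mu_0\notin\R$ with $\Gamma_{\mu_0}$ non-discrete. It suffices to find a neighborhood $D$ of $\mu_0$ that lies in the closure of $\calS_N^\star$ for all large $N$. Take $L_i$ and $\sigma_i$ from Proposition \ref{prop:expand}. Choose $A$ with $|\dot\sigma_i|<A$ on each $L_i$ at $\mu_0$, and then take $\sigma$ from part (ii) of that proposition. These are finitely many open conditions on compact sets. By Lemma \ref{lem:approx}(i), they persist for $\sigma_i^N$ and $\sigma^N$ when $\mu$ lies in a neighborhood $D$ of $\mu_0$ and $N$ is large.

Fix such an $N$ and a point $\mu_1\in D$. Define meromorphic functions of $\mu$ by $v_0=\sigma^N(0)$ and $v_{m+1}=\sigma_i^N(v_m)$, where $i$ is chosen so that $v_m(\mu_1)\in L_i$. At $\mu_1$, all the $v_m$ lie in $L$, and
\[
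|\dot v_0|>A,\qquad|\dot v_{m+1}|\ge2|\dot v_m|-A.
\]
So $\dot v_m(\mu_1)\to\infty$, and the family $(v_m)$ is not normal near $\mu_1$.

Suppose a neighborhood of $\mu_1$ missed $\calS_N^\star$. The points $-1-z$ and $-1/(1+z)$ are sent to $-1$ by $f$ and $fJ$ respectively. By Lemma \ref{lem:orbit}, each $v_m$ would omit the three distinct holomorphic functions $-1$, $-1-z$ and $-1/(1+z)$. Montel's theorem would make the family normal, a contradiction. This proves (b).

The convergence to $\calN$ follows from (a) and (b), since the parameters in (b) are dense in $\calN$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:sharp})]
Up to complex conjugation, every $z\ne\star$ near $\star$ equals $z_\star(\omega)$ for a large $\omega$ with $\Re\omega\ge-\frac12$. Write $\omega=N-\mu$ with $N\ge0$ and $0\le\Re\mu<1$. For $\star=1$ and $\star=\infty$ respectively,
\[
\frac{|z|-1}{|z-1|^2}=-(1+o(1))\frac{\Im\mu}{2\pi},\qquad\Re\sqrt z=\frac2\pi|\Im\mu|+o(1).
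\]
Proposition \ref{prop:free} and Lemma \ref{lem:high} give $\limsup|\Im\mu|\le2$ for $z\in\calS$. Since $\pm2i\in\calN$, Theorem \ref{thm:main} shows that $\Im\mu$ approaches both $2$ and $-2$ along sequences in $\calS$.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}

\subsection{Reduction to Two Curves}

Put $t=1/z$ and $x_k(u)=t+t^2+\dots+t^k+t^{k-1}u$. For $K>1$, let
\[
C=\frac{K^2+1}{K^2-1},\qquad R=\frac{2K}{K^2-1},\qquad E_k=C+x_k(\tfrac12).
\]
Then $|x+C|\ge R$ is equivalent to $|x-1|\le K|x+1|$, and hence to $1/(1+x)\in B_{K/2}[\frac12]$.

\begin{defn}
A point $z\ne0$ is \textbf{admissible} if, for some $K>1$,
\begin{equation}\label{eq:adm}
|E_k|\ge R+\tfrac K2|t|^{k-1}\qquad\text{for all }k\ge1.
\end{equation}
\end{defn}

\begin{prop}\label{prop:adm}
For every real $y$, the points $1+iy$ and $1/(1+iy)$ are admissible.
\end{prop}

Before proving this, we deduce the theorem.

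\begin{proof}[Proof (Theorem \ref{thm:explicit})]
For odd $m$, let $u_m^\pm=S_{(m\pm1)/2}/S_m$, so that $u_m^++u_m^-=1$. Each odd $n\ge3$ equals $2^{k+1}m\pm1$ for some $k\ge1$ and some odd $m<n$. By \eqref{eq:run},
\[
S_n=z^kS_m\cdot\big(1+x_k(u_m^\pm)\big),\qquad u_n^\mp=\frac1{1+x_k(u_m^\pm)}.
\]
Let $z$ be admissible and $U=B_{K/2}[\frac12]$. Then \eqref{eq:adm} gives $1/(1+x_k(u))\in U$ for all $u\in U$. As $U$ contains $0$ and $1$ and is symmetric about $\frac12$, induction shows that $u_m^\pm\in U$ for all odd $m$. By convexity,
\begin{equation}\label{eq:homotopy}
1+x_k(\theta u_m^\pm)\ne0\qquad(0\le\theta\le1).
\end{equation}

We now induct on $n$, assuming that $S_m$ has no zeros in either region. Let $\mathcal D=B_{1/2}[\frac12]$.

The half-plane $\Re z\ge1$, together with $\infty$, corresponds to $t\in\mathcal D$. The rational function $u_m^\pm$ takes values in $[0,1]$ for $z>0$, so it is holomorphic at $t=0$ with a value in $[0,1]$. Thus $(t)_{k+1}+\theta t^{k-1}u_m^\pm$ is holomorphic for $t\in\mathcal D$ and nonzero at $t=0$. By Proposition \ref{prop:adm} and \eqref{eq:homotopy}, it is nonzero on all of $\partial\mathcal D$. Its number of zeros in $\mathcal D$ is therefore independent of $\theta$, and for $\theta=0$ there are none. Taking $\theta=1$ shows that $S_n\ne0$ on the half-plane.

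For $z\in\mathcal D$, apply the same argument to $(z)_{k+1}+\theta zu_m^\pm$, which equals $1$ at $z=0$.
\end{proof}

\subsection{Setting Up the Inequality}

For $y=0$, take $K=3$. By conjugation we may now assume $y>0$. Put
\[
\varphi=\arctan y,\qquad\tau=\cos\varphi,\qquad W=1/y,\qquad m=k-1,\qquad s=\tau^m,
\]
so that $1/(1+iy)=\tau e^{-i\varphi}$. Summing the geometric series puts \eqref{eq:adm} in terms of
\[
d\coloneqq|\alpha-se^{-im\varphi}\beta|.
\]
\begin{itemize}
\item \emph{Outer case}, $z=1+iy$. Here $d=|E_k|$, with
\[
\alpha=C-iW,\qquad\beta=e^{-2i\varphi}(\tfrac12-iW).
\]
We need $d\ge R+\frac K2s$.
\item \emph{Inner case}, $z=1/(1+iy)$. We always take $K=3$, so $C=\frac54$ and $R=\frac34$. Here $d=|z^mE_k|$, with
\[
\alpha=\tfrac52+i(y-W),\qquad\beta=-\tfrac14-iW.
\]
We need $d\ge\frac32+\frac34s$. Note that $|\alpha|^2\ge W^2+\frac{17}4$.
\end{itemize}

\subsection{The Range $y\le1$}

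Take $K=3$ in both cases. In the outer and inner cases, $\psi\coloneqq\arg(\alpha/\beta)$ equals
\[
2\varphi+\arctan\tfrac{5y}4-\arctan\tfrac y2\qquad\text{and}\qquad\arctan2y+\arctan\tfrac y2+\arctan\tfrac y4
\]
respectively. Subadditivity and concavity of $\arctan$ give $0<\psi\le3\varphi\le\frac{3\pi}4$. The angle between the two terms of $d$ is $\psi_m=\psi+m\varphi$.

\paragraph{Case 1: $\psi_m\le2\pi-\psi$.} Then $\cos\psi_m\le\cos\psi$, so
\[
d\ge|\alpha-s\beta|\ge(1-s)\Re\alpha+s\Re(\alpha-\beta).
\]
In the outer case $\Re(\alpha-\beta)=\frac74+\tau^2\ge\frac94$, so $d\ge\frac54+s\ge\frac34+\frac32s$. In the inner case $\Re(\alpha-\beta)=\frac{11}4$, so $d\ge\frac52$.

\paragraph{Case 2: $2\pi-\psi<\psi_m\le\frac{5\pi}3$.} Here $m\varphi>2\pi-6\varphi\ge2\varphi$, so $m\ge3$ and
\[
s\le\cos^3\varphi=W\sin\varphi\cos^2\varphi\le\tfrac25W.
\]
Since $\cos\psi_m\le\frac12$, we have $d^2\ge\frac34|\alpha|^2$. It remains to check
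\[
\tfrac34\big(W^2+\tfrac{25}{16}\big)\ge\big(\tfrac34+\tfrac35W\big)^2\qquad\text{and}\qquad\tfrac34\big(W^2+\tfrac{17}4\big)\ge\big(\tfrac32+\tfrac3{10}W\big)^2.
\]
Both differences are quadratics with negative discriminant and positive constant term.

\paragraph{Case 3: $\psi_m>\frac{5\pi}3$.} Here $(m+3)\varphi>\frac{5\pi}3$, so $m\ge4$. We claim that
\begin{equation}\label{eq:five}
my+\tfrac14m(m-2)y^3\ge5.
\end{equation}
If $m=4$, then $y>\tan\frac{5\pi}{21}>0.9$. If $m=5$, then $y>\tan\frac{5\pi}{24}>0.75$. Each of these bounds gives \eqref{eq:five}. If $m\ge6$, then
\[
(m+2)y\ge\big(\tfrac{5\pi}3-\varphi\big)\big(1+\tfrac13\varphi^2\big)\ge5.2-\varphi+1.4\varphi^2>5.
\]
Hence $m(m-2)y^2\ge25\cdot\frac38>8$, and the left side of \eqref{eq:five} exceeds $(m+2)y>5$.

By Taylor's theorem and \eqref{eq:five},
\[
1/s=(1+y^2)^{m/2}\ge1+\tfrac m2y^2+\tfrac18m(m-2)y^4\ge1+\tfrac52y.
\]
That is, $(1-s)W\ge\frac52s$. We also have
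\[
d^2\ge(|\alpha|-s|\beta|)^2\ge(1-s)(|\alpha|^2-s|\beta|^2).
\]
In the outer and inner cases respectively, these give
\[
d^2-\big(\tfrac34+\tfrac32s\big)^2\ge\tfrac{17}4s^2-\tfrac{65}{16}s+1,\qquad
d^2-\big(\tfrac32+\tfrac34s\big)^2\ge\tfrac{23}4s^2-\tfrac{105}{16}s+2.
\]
Both quadratics have negative discriminant, so they are positive.

\subsection{The Range $y\ge1$}

In the inner case, $\Re(z^mE_k)\ge\frac52$ for $m=0,1$. For $m\ge2$ we have $s\le\frac12$ and $|\beta|<1.04$, so $d\ge\frac52-1.04s\ge\frac32+\frac34s$.

In the outer case, put $\xi=\tau^2\le\frac12$, so that $W^2=\xi/(1-\xi)$ and $|\beta|^2=W^2+\frac14$. Since $4\tau^3-3\tau+1=(1+\tau)(1-2\tau)^2\ge0$,
\begin{equation}\label{eq:small}
\Re E_1=C+\tfrac12+\tau^2,\qquad\Re E_2=C+\tfrac12\tau^2+2\tau^4\ge C+2\tau^2-\tfrac12\tau.
\end{equation}

Suppose first that $\xi\le\frac16$, and take $K=1+2\tau$. Then $C-R=\tau/(1+\tau)\ge\tau-\tau^2$, so \eqref{eq:small} settles $k=1,2$. For $k\ge3$ we have $d\ge C-0.7\tau^2$. It is then enough that $\tau(1+\tau)(1.2+\tau)\le1$, which holds because $\tau<0.41$.

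Now suppose that $\frac16\le\xi\le\frac12$, and take $K=2$. Then $C=\frac53$, and we need $|E_k|\ge\frac43+\tau^{k-1}$.
\begin{itemize}
\item $k=1,2$: Use \eqref{eq:small}, together with $\xi\ge\frac16$ and $2\tau^2-\frac32\tau+\frac13>0$.

\item $k=3$: Direct expansion gives
\[
\Re E_3=\tfrac53-\tfrac12\xi+4\xi^3,\qquad(\Im E_3)^2=\xi(1-\xi)(1+2\xi+4\xi^2)^2\ge\xi+\xi^2.
\]
Using $(\frac53+a)^2\ge\frac{25}9+\frac{10}3a$, we obtain
\[
|E_3|^2-\big(\tfrac43+\xi\big)^2\ge1-\tfrac{10}3(\xi-4\xi^3)>0,
\]
because $\xi-4\xi^3<\frac15$.

\item $k=4$: Here $\Re E_4=\frac53-\frac32\xi^2-2\xi^3+8\xi^4$ and
\[
(\Im E_4)^2=\xi(1-\xi)\big(1+\tfrac12\xi+2\xi^2+8\xi^3\big)^2\ge\xi+3\xi^3+8\xi^4.
\]
Since $(\frac43+\tau^3)^2\le\frac{16}9+2\xi+\xi^3$, the same estimate gives
\[
|E_4|^2-\big(\tfrac43+\tau^3\big)^2\ge1-\xi-5\xi^2-\tfrac{14}3\xi^3+\tfrac{104}3\xi^4\ge\tfrac12-\tfrac{22}3\xi^2+\tfrac{104}3\xi^4>0.
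\]

\item $k\ge5$: We have
\[
|\alpha|^2=\tfrac{16}9+\tfrac1{1-\xi}\ge\tfrac{16}9+4\xi\ge\big(\tfrac43+\tfrac65\xi\big)^2
\]
and $s(1+|\beta|)\le\xi^2(1+\frac{\sqrt5}2)\le\frac65\xi$. So $d\ge|\alpha|-s|\beta|\ge\frac43+s$.
\end{itemize}
This completes the proof of Proposition \ref{prop:adm}. \qed

\section{Proof of Theorem \ref{thm:sc}}

The unit circle lies in $\overline\calS$, so $0\notin\Omega$ and no $S_n$ with $n\ge1$ vanishes on $\Omega$. For $n+m=2^k$ with $n\ge m\ge2$, identity \eqref{eq:det} gives
\[
\frac{S_nS_{m-1}}{S_{n+1}S_m}=1-\eps_{n,m},\qquad\eps_{n,m}(z)\coloneqq\frac{z^k}{S_{n+1}(z)S_m(z)}.
\]
The functions $\eps_{n,m}$ omit $0$, $1$ and $\infty$ on $\Omega$, so they form a normal family. Moreover $0<\eps_{n,m}(2)\le2/m$. By Hurwitz's theorem, $\eps_{n,m}\to0$ locally uniformly on $\Omega$ as $m\to\infty$, uniformly in $n$.

Let $\gamma$ be a Jordan curve in $\Omega$, and let $Z(n)$ count the zeros of $S_n$ inside $\gamma$. There is an $m_0\ge2$ such that $|\eps_{n,m}|<1$ on $\gamma$ whenever $m\ge m_0$. For such $m$, the argument principle gives
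\[
Z(n+1)-Z(m-1)=Z(n)-Z(m).
\]
Starting from $n=m=2^{k-1}$, we find that $Z(n)=Z(m)$ whenever $n+m=2^k$ and $n\ge m\ge m_0$. Doubling both indices leaves $Z(n)-Z(m)$ unchanged, so the same holds for $n\ge m\ge1$.

Every odd $n\ge3$ is paired in this way with a smaller odd $m$. By induction, $Z(n)=Z(1)=0$ for all odd $n$. Thus the inside of $\gamma$ misses $\calS$, and so it lies in $\Omega$. \qed

\section{Comments and Future Work}

Theorem \ref{thm:main} describes $\calS$ only asymptotically, at $1$ and at $\infty$. We have no exact description of $\overline\calS$ elsewhere. Nor do we know whether $\overline\calS$ is connected, since Theorem \ref{thm:sc} concerns just one component of its complement.

There is also a concrete extremal problem. Among disks internally tangent to the unit circle at $1$, how large can a zero-free one be? Theorem \ref{thm:explicit} gives radius $\frac12$, and Corollary \ref{cor:sharp} rules out every radius greater than $\pi/(\pi+2)\approx0.611$. It would be interesting to know whether this upper bound is attained.

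\end{document}
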